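\documentclass[11pt]{article}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Optimal bounds for representative subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subgraph of a vector-labelled graph is \emph{representative} if its average edge label equals that of the host. We prove that if the edges of $K_n$ are labelled from the unit ball of any $k$-dimensional normed space, then every $n$-vertex graph of maximum degree $\Delta$ has a copy whose label sum is within $160\Delta k$ of the representative value. This improves the bound $O(\Delta^2k^2\sqrt{\log 2\Delta})$ of Hogan, Scott and Tsarev. A matching construction shows that the worst-case error is $\Theta(\Delta\min\{k,n\})$, already for edge-colourings. The upper bound extends to uniform hypergraphs and to multipartite hosts. For colourings it says that the average error per colour is $O(\Delta)$. In contrast, we show that the largest error can be forced to be $\Omega(\Delta^{6/5})$, so the constant in Alon's fair representation conjecture cannot be linear in the degree. The upper bounds follow from a local search in which each copy carries a fractional correction.
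\end{abstract}

\section{Introduction}

A uniformly random copy of a graph $H$ in an edge-coloured complete graph contains, in expectation, a proportional share of every colour. Its colour counts typically fluctuate by an amount that grows with the size of $H$, and one would like to know how much better a well-chosen copy can do. In this paper we determine the worst-case answer up to an absolute constant, in terms of the order and maximum degree of $H$ and the number of colours.

For two colours, such questions belong to zero-sum Ramsey theory. Call a colouring \emph{balanced} if all its colour classes have the same size. Answering a question of Caro, Hansberg, Lauri and Zarb~\cite{CHLZ}, Ehard, Mohr and Rautenbach~\cite{EMR} and Kittipassorn and Sinsap~\cite{KS} showed that every balanced $2$-colouring of $K_{4n}$ contains a balanced perfect matching. For spanning forests of maximum degree $\Delta$, the best possible imbalance is $\Delta/2+O(1)$, by a theorem of Hollom, Mond and Portier~\cite{HMP}.

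With $k\geq3$ colours, some error is unavoidable even for perfect matchings, as shown by Pardey and Rautenbach~\cite{PR}. Alon~\cite{Alon} proved bounds that are independent of $n$, but exponential in $k$, for perfect matchings, Hamilton cycles and factors in arbitrary colourings. Bounds independent of $n$ were also obtained for balanced colourings by Hollom~\cite{Hollom} and by Banerjee and Hollom~\cite{BH}.

Hogan, Scott and Tsarev~\cite{HST} proved polynomial bounds, and did so for vector labels. Fix a norm $\|\cdot\|$ on $\R^k$. Given a graph or hypergraph $G$, a labelling $h\colon E(G)\to\R^k$ and a subgraph $G'$, write $h(G')=\sum_{e\in E(G')}h(e)$. The \emph{error} of $G'$ is
\[
 f_h(G')=\left\|h(G')-\frac{e(G')}{e(G)}h(G)\right\|,
\]
and $G'$ is \emph{representative} if its error is zero. A colouring $c\colon E(G)\to[k]$ corresponds to labelling the edges by standard basis vectors and using the $\ell_1$ norm. In this case we write $f_c$ for $f_h$. Thus $f_c(G')$ is the sum, over all colours, of the absolute difference between the number of edges of that colour in $G'$ and its proportional share. The main theorem of~\cite{HST} is the following.

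\begin{theorem}[Hogan, Scott and Tsarev~\cite{HST}]\label{thm:HST}
Suppose that $h\colon E(K_n)\to\R^k$ takes values in the unit ball of the $\ell_1$ norm. Then every $n$-vertex graph of maximum degree $\Delta$ has a copy $H'$ in $K_n$ with $f_h(H')=O(\Delta^2k^2\sqrt{\log2\Delta})$.
\end{theorem}

They also obtained the bounds $O(\Delta k^2)$ for forests and $O(\Delta|V(F)|k^2)$ for $F$-factors. Our main result is linear in both $\Delta$ and $k$, for every graph and every norm.

\begin{theorem}\label{thm:main}
Fix any norm on $\R^k$, and let $h\colon E(K_n)\to\R^k$ satisfy $\|h(e)\|\leq1$ for every edge $e$. Then every $n$-vertex graph $H$ of maximum degree $\Delta$ has a copy $H'$ in $K_n$ with
\[
 f_h(H')\leq160\Delta k.
\]
\end{theorem}

No relation between $n$, $\Delta$ and $k$ is assumed. Every copy trivially has error at most $2e(H)\leq\Delta n$, and the smaller of these two bounds is always of the right order.

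\begin{theorem}\label{thm:lower}
Let $n\geq8$, $k\geq2$ and $1\leq\Delta\leq n-1$. There are an $n$-vertex graph $H$ of maximum degree at most $\Delta$ and a colouring $c\colon E(K_n)\to[k]$ such that every copy $H'$ of $H$ satisfies
\[
 f_c(H')\geq\frac{\Delta\min\{k,n\}}{480}.
\]
\end{theorem}

When $H$ has only a few vertices of large degree, Theorem~\ref{thm:main} gives more.

\begin{corollary}\label{cor:degrees}
In the setting of Theorem~\ref{thm:main}, suppose that $k\leq n$ and that $H$ has degrees $d_1\geq\dots\geq d_n$. Then some copy $H'$ satisfies $f_h(H')\leq162(d_1+\dots+d_k)$.
\end{corollary}

Theorem~\ref{thm:main} is the case $r=2$ of a result for the complete $r$-uniform hypergraph $K_n^{(r)}$. In this setting, the bound $O_r(k^2)$ was proved in~\cite{HST} for perfect matchings.

\begin{theorem}\label{thm:hyper}
Fix any norm on $\R^k$, and let $h\colon E(K_n^{(r)})\to\R^k$ satisfy $\|h(e)\|\leq1$ for every edge $e$. Then every $n$-vertex $r$-uniform hypergraph $H$ of maximum degree $\Delta$ has a copy $H'$ in $K_n^{(r)}$ with
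\[
 f_h(H')\leq40r^2\Delta k.
\]
\end{theorem}

The same proof applies to multipartite hosts. The resulting bound does not depend on the number $m$ of parts, whereas the corresponding bound for graphs in~\cite[Theorem 3.4]{HST} is $O(\Delta mk^2)$.

\begin{theorem}\label{thm:partite}
Let $G$ be the $r$-uniform hypergraph with vertex parts $V_1,\dots,V_m$ whose edges are all $r$-sets having at most one vertex in each part. Let $\Gamma$ be the group of permutations of $V(G)$ that map each part to itself. Fix any norm on $\R^k$, and let $h\colon E(G)\to\R^k$ satisfy $\|h(e)\|\leq1$ for every edge $e$. Then for every subgraph $H$ of $G$ of maximum degree $\Delta$ there is $\pi\in\Gamma$ with
\[
 \Big\|h(\pi H)-\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}h(\gamma H)\Big\|\leq40r^2\Delta k.
\]
\end{theorem}

In particular, $K_{n,n}$ has perfect matchings and Hamilton cycles with error $O(k)$. Problems 6.3 and 6.4 of~\cite{HST} ask for better bounds for forests and for Hamilton cycles. Together with the constructions in Section~\ref{sec:lower}, our results show that for large $n$ the correct orders are $\Delta k$ and $k$, respectively. The special case of bipartite matchings is a linear rounding problem, and can be approached in other ways. Balasubramanian, Kalyanasundaram and Velauthapillai~\cite{BKV} round fractional bipartite matchings with error $O(\log n)$ in each colour, and they report recent manuscripts on matchings with $k$ budget constraints in which the loss is linear in $k$.

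Finally, we consider the colours individually. Alon~\cite[Section 2]{Alon} conjectured that there is a function $C$ with the following property. In every edge-colouring of $K_n$, every $n$-vertex graph of maximum degree at most $\Delta$ has a copy in which each colour is within $C(\Delta)$ of its proportional share. He observed that $C(\Delta)$ must be $\Omega(\Delta)$. Theorem~\ref{thm:main} gives an error of at most $160\Delta$ on average over the colours, and one might expect it to reflect a bound of $O(\Delta)$ for every colour. We show that no such bound holds.

\begin{theorem}\label{thm:onecolour}
Let $q\geq5$ be prime, and let $\Delta=q^5-1$ and $n=2q^5$. There are an $n$-vertex graph $H$ of maximum degree $\Delta$ and an edge-colouring of $K_n$ with $q^2+6$ colours such that, in every copy of $H$, some colour differs from its proportional share by more than $\Delta^{6/5}/100$.
\end{theorem}

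By Bertrand's postulate, any function as in Alon's conjecture therefore satisfies $C(\Delta)=\Omega(\Delta^{6/5})$. In particular, Theorem~\ref{thm:main} cannot be obtained by summing such a bound over the colours.

\subsection{Outline}

All our upper bounds come from Theorem~\ref{thm:local}, which we prove in Section~\ref{sec:local}. It concerns a vector-valued function on a finite set equipped with local moves. If the moves are small, interact weakly, and on average push the function linearly towards zero, then the function takes a value whose norm is at most linear in the dimension.

In Section~\ref{sec:embedding} we apply this to the set of copies of $H$, where a move exchanges two vertices. The error vector alone need not drift linearly under these moves, but it does once we append $r-1$ averaged versions of the labelling. We work with complete copies of $H$ throughout, and so avoid the losses incurred by embedding one independent set at a time. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:open} lists some remaining questions.

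\textbf{Notation and terminology:}
We write $[k]=\{1,\dots,k\}$ and $t^+=\max\{t,0\}$, and $\one[P]$ is the indicator of a statement $P$. The number of edges of $G$ is $e(G)$, and the degree of a vertex in a hypergraph is the number of edges containing it. Permutations of the vertices act on sets of vertices and on subgraphs in the natural way. We abbreviate $S\setminus\{a\}$ to $S-a$ and $S\cup\{b\}$ to $S+b$.

\section{A local search theorem}\label{sec:local}

Let $\Omega$ be a non-empty finite set of \emph{states}, let $X$ be a real normed space of dimension $d$, and let $F\colon\Omega\to X$. Let $T$ be a finite set of \emph{moves}. Each move $\tau$ has a weight $w_\tau>0$ and sends each state $x$ to a state $\tau x$. For $\sigma,\tau\in T$, define
\[
 D_\tau(x)=F(\tau x)-F(x)\qquad\text{and}\qquad a_{\sigma\tau}(x)=\|D_\tau(\sigma x)-D_\tau(x)\|.
\]
So $D_\tau(x)$ is the effect of $\tau$, and $a_{\sigma\tau}(x)$ measures how much this effect changes if $\sigma$ is made first.

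\begin{theorem}\label{thm:local}
Let $K>0$, and let $\Lambda\colon X\to X$ be a linear map. Suppose that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:contract} For all sufficiently small $s>0$ and all $v\in X$, we have $\|v-s\Lambda v\|\leq(1-s)\|v\|$.
\item\label{c:drift} For every state $x$, we have $\sum_\tau w_\tau D_\tau(x)=-\Lambda F(x)$.
\item\label{c:small} For every state $x$ and move $\tau$, we have $\|D_\tau(x)\|+\|\Lambda D_\tau(x)\|\leq K$.
\item\label{c:interact} For every state $x$, we have $\sum_\tau w_\tau a_{\sigma\tau}(x)\leq K$ for each $\sigma$, and $\sum_\sigma w_\sigma a_{\sigma\tau}(x)\leq K$ for each $\tau$.
\end{enumerate}
Then there is a state $x$ with $\|F(x)\|\leq5Kd$.
\end{theorem}

The proof has two steps.

\textbf{Step 1: Choosing a potential.} We allow a state to correct its value by a real linear combination of the effects of the moves, at a cost quadratic in the coefficients. We then minimise the norm of the corrected value plus this cost.

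\textbf{Step 2: Perturbing the minimiser.} If a move has a large positive coefficient, then it is cheaper to make the move and adjust the correction. A dimension count turns this into a bound on the positive coefficients. Increasing all coefficients at the same rate then controls both the negative coefficients and $\|F(x)\|$.

Local search was used for problems of this kind by Alon~\cite{Alon}, following discussions with Berger and Seymour, and in~\cite{BH,Hollom}. Those arguments minimise the Euclidean error itself. Our dimension count plays the role of the linear dependence arguments of Beck and Fiala~\cite{BF} and B\'ar\'any and Grinberg~\cite{BG}. Compensating for one step by a least-squares adjustment of the other variables is reminiscent of the Gram--Schmidt walk~\cite{BDGL}, and potentials adapted to the covariance of the available steps appear in online vector balancing~\cite{BJSS}.

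\subsection{The potential}

Give $\R^T$ the inner product $\langle z,z'\rangle=\sum_\tau w_\tau z_\tau z'_\tau$. For $x\in\Omega$ and $z\in\R^T$, set
\[
 \Phi(x,z)=\Big\|F(x)+\sum_\tau w_\tau z_\tau D_\tau(x)\Big\|+\frac{3K}2\langle z,z\rangle.
\]
Since $\Omega$ is finite, and $\Phi$ is continuous in $z$ and tends to infinity with $z$, the function $\Phi$ attains its minimum. For the rest of the section, fix a minimiser $(x,z)$, and write $D_\tau=D_\tau(x)$ and $a_{\sigma\tau}=a_{\sigma\tau}(x)$. Define a linear map $B\colon\R^T\to X$ by $By=\sum_\tau w_\tau y_\tau D_\tau$, and let
\[
 R=F(x)+Bz,\qquad Z=\sum_\tau w_\tau|z_\tau|,\qquad Z^+=\sum_\tau w_\tau z_\tau^+.
\]
We first record the cheapest way to express each $D_\sigma$ as a correction.

\begin{lemma}\label{lem:projection}
There are vectors $p^\sigma=(p_{\sigma\tau})_{\tau\in T}\in\R^T$, one for each $\sigma\in T$, such that
\[
 Bp^\sigma=D_\sigma,\qquad\langle z,p^\sigma\rangle=z_\sigma,\qquad\langle p^\sigma,p^\sigma\rangle=p_{\sigma\sigma},\qquad|p_{\sigma\tau}|\leq\frac{p_{\sigma\sigma}+p_{\tau\tau}}2
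\]
for all $\sigma,\tau\in T$, and $\sum_\sigma w_\sigma p_{\sigma\sigma}\leq d$.
\end{lemma}

\begin{proof}
Let $U$ be the orthogonal complement of $\ker B$, and let $u^1,\dots,u^\ell$ be an orthonormal basis of $U$. Then $\ell\leq d$. We have $z\in U$, since otherwise projecting $z$ onto $U$ would preserve $Bz$ and decrease $\langle z,z\rangle$, contrary to minimality.

Let $y^\sigma\in\R^T$ have entry $1/w_\sigma$ in position $\sigma$ and zeros elsewhere. Then $By^\sigma=D_\sigma$, and $\langle y,y^\sigma\rangle=y_\sigma$ for all $y\in\R^T$. Let $p^\sigma$ be the orthogonal projection of $y^\sigma$ onto $U$. It follows that $Bp^\sigma=D_\sigma$ and that $\langle y,p^\sigma\rangle=y_\sigma$ for all $y\in U$. Taking $y=z$ and $y=p^\sigma$ gives the second and third identities. In coordinates, $p_{\sigma\tau}=\sum_{i=1}^\ell u^i_\sigma u^i_\tau$. The bound on $|p_{\sigma\tau}|$ now follows from the AM--GM inequality, and $\sum_\sigma w_\sigma p_{\sigma\sigma}=\sum_i\langle u^i,u^i\rangle=\ell\leq d$.
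\end{proof}

\subsection{Perturbing the minimiser}

Our first perturbation makes a move and subtracts its effect from the correction.

\begin{lemma}\label{lem:move}
We have $6Z^+-2Z\leq5d$.
\end{lemma}

\begin{proof}
Fix $\sigma\in T$, and let $z'=z-p^\sigma$. By Lemma~\ref{lem:projection},
\[
 F(\sigma x)+Bz'=F(x)+D_\sigma+Bz-D_\sigma=R
 \qquad\text{and}\qquad
 \langle z',z'\rangle=\langle z,z\rangle-2z_\sigma+p_{\sigma\sigma}.
\]
The potential $\Phi(\sigma x,z')$ uses the vectors $D_\tau(\sigma x)$ in place of $D_\tau$, and the triangle inequality gives
\[
 \Big\|F(\sigma x)+\sum_\tau w_\tau z'_\tau D_\tau(\sigma x)\Big\|\leq\|R\|+\sum_\tau w_\tau|z'_\tau|a_{\sigma\tau}.
\]
Since $\Phi(\sigma x,z')\geq\Phi(x,z)$, we deduce that
\[
 3Kz_\sigma\leq\frac{3K}2p_{\sigma\sigma}+\sum_\tau w_\tau a_{\sigma\tau}\Big(|z_\tau|+\frac{p_{\sigma\sigma}}2+\frac{p_{\tau\tau}}2\Big).
\]
The right-hand side is non-negative, so we may replace $z_\sigma$ by $z_\sigma^+$ on the left. Multiply by $w_\sigma$ and sum over $\sigma$. In the double sum, apply the first bound in~\ref{c:interact} to the term involving $p_{\sigma\sigma}$, and the second bound to the terms involving $|z_\tau|$ and $p_{\tau\tau}$. This gives
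\[
 3KZ^+\leq\frac{3K}2d+KZ+\frac K2d+\frac K2d,
\]
which rearranges to the required inequality.
\end{proof}

Our second perturbation keeps the state fixed and increases every coefficient.

\begin{lemma}\label{lem:drift}
We have $\|F(x)\|\leq K(6Z^+-2Z)$.
\end{lemma}

\begin{proof}
For small $s>0$, let $z'_\tau=z_\tau+s$ for every $\tau$. By~\ref{c:drift} and the identity $F(x)=R-Bz$,
\[
 F(x)+Bz'=R-s\Lambda F(x)=(R-s\Lambda R)+s\Lambda Bz.
\]
By~\ref{c:contract}, this vector has norm at most $(1-s)\|R\|+s\|\Lambda Bz\|$. As $\sum_\tau w_\tau z_\tau=2Z^+-Z$, minimality gives
\[
 0\leq\Phi(x,z')-\Phi(x,z)\leq-s\|R\|+s\|\Lambda Bz\|+3Ks(2Z^+-Z)+\frac{3K}2s^2\sum_\tau w_\tau.
\]
Dividing by $s$ and letting $s\to0$, we obtain $\|R\|\leq\|\Lambda Bz\|+3K(2Z^+-Z)$. Condition~\ref{c:small} implies that $\|Bz\|+\|\Lambda Bz\|\leq KZ$. Therefore
\[
 \|F(x)\|\leq\|Bz\|+\|R\|\leq KZ+3K(2Z^+-Z)=K(6Z^+-2Z).\qedhere
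\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemmas~\ref{lem:move} and~\ref{lem:drift} together give $\|F(x)\|\leq5Kd$.
\end{proof}

\section{Embedding graphs and hypergraphs}\label{sec:embedding}

We prove Theorems~\ref{thm:hyper} and~\ref{thm:partite} together. We may assume that $\Delta\geq1$.

In the \emph{complete case}, the host is $G=K_n^{(r)}$. We regard its vertex set as a single part and set $\theta=1/n$. We may assume that $n>r$, since otherwise $H=G$. In the \emph{partite case}, $G$ is as in Theorem~\ref{thm:partite} and we set $\theta=0$. In both cases $r\theta<1$.

Let $\Gamma$ be the group of permutations mapping each part to itself. Let $T$ be the set of transpositions of two vertices in the same part, and give a transposition inside a part $V_i$ the weight $1/|V_i|$. The transpositions involving any given vertex then have total weight less than $1$. For a vector-valued function $u$ on $E(G)$, define
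\[
 \mathcal Lu(e)=\sum_{\tau\in T}w_\tau\big(u(\tau e)-u(e)\big).
\]

\subsection{Auxiliary labellings}

Condition~\ref{c:drift} asks for a family of labellings on which $\mathcal L$ acts by a fixed linear map. We construct one by averaging $h$. Enlarging a statistic so that its drift becomes linear is the idea behind the embedding method of Reinert and R\"ollin~\cite{RR} for exchangeable pairs.

For $e\in E(G)$, let $\bar h(e)$ be the average of $h$ over the $\Gamma$-orbit of $e$. For $j\in[r]$, let
\[
 \lambda_j=j\big(1-(j-1)\theta\big).
\]
Then $\lambda_j-1=(j-1)(1-j\theta)$, and so $1\leq\lambda_j\leq r$.

\begin{lemma}\label{lem:lift}
There are labellings $h_0,\dots,h_r\colon E(G)\to\R^k$ with $h_0=0$ and $h_r=h-\bar h$ such that, for every $j\in[r]$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathcal Lh_j=(\lambda_j-1)h_{j-1}-\lambda_jh_j$, and
\item $\|h_j(\tau e)-h_j(e)\|\leq2$ for all $e\in E(G)$ and $\tau\in T$.
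\end{enumerate}
\end{lemma}

\begin{proof}
Both properties only compare edges in the same $\Gamma$-orbit, so we may work on one orbit $O$ at a time. In the complete case $O=E(G)$. In the partite case, $O$ consists of all edges meeting a given collection of $r$ parts.

For a set $S$ contained in some edge of $O$, let $g(S)$ be the average of $h$ over the edges of $O$ containing $S$. For $e\in O$ and $0\leq j\leq r$, put
\[
 u_j(e)=\binom rj^{-1}\sum_{S\subseteq e,\ |S|=j}g(S).
\]
Then $u_0=\bar h$ and $u_r=h$ on $O$. Note also that $u_j(\tau e)$ is the average of $g(\tau S)$ over the $j$-subsets $S$ of $e$.

We first compute $\mathcal Lu_j$ for $j\in[r]$. Fix a $j$-set $S\subseteq e$ and a vertex $a\in S$, lying in the part $V_i$, and let $N=V_i\setminus(S-a)$. The size of $N$ is $n-j+1$ in the complete case and $|V_i|$ in the partite case, so $|N|/|V_i|=1-(j-1)\theta$. The sets $S-a+b$ with $b\in N$ all lie in the same number of edges of $O$, and the edges of $O$ containing $S-a$ all contain the same number of vertices of $N$. Hence the average of $g(S-a+b)$ over $b\in N$ is $g(S-a)$. The transpositions that change $S$ are those exchanging some $a\in S$ with a vertex outside $S$, and so
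\[
 \sum_\tau w_\tau\big(g(\tau S)-g(S)\big)=\big(1-(j-1)\theta\big)\sum_{a\in S}\big(g(S-a)-g(S)\big).
\]
Averaging over $S$ gives
\begin{equation}\label{eq:Lu}
 \mathcal Lu_j=\lambda_j(u_{j-1}-u_j).
\end{equation}

Next we bound the effect of a single transposition. Suppose that $\tau e\neq e$, so that $\tau$ exchanges some $a\in e$ with some $b\notin e$. A proportion $j/r$ of the $j$-subsets $S$ of $e$ contain $a$, and the others are fixed by $\tau$. If $a\in S$, then $g(\tau S)-g(S)$ is the average of $h(\tau e')-h(e')$ over the edges $e'\in O$ containing $S$. Each such term has norm at most $2$, and vanishes if $b\in e'$. The proportion of these edges that avoid $b$ is $(n-r)/(n-j)$ in the complete case and $1$ in the partite case. Therefore
\begin{equation}\label{eq:Lip}
 \|u_j(\tau e)-u_j(e)\|\leq2\beta_j,\qquad\text{where}\quad\beta_j=\frac jr\cdot\frac{1-r\theta}{1-j\theta}.
\end{equation}

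Set $\beta_0=0$ and $h_0=0$, and let $h_j=(u_j-u_0)/\beta_j$ for $j\in[r]$. Since $\beta_r=1$, we have $h_r=h-\bar h$. As $u_0$ is constant on $O$, property (b) follows from~\eqref{eq:Lip}, and~\eqref{eq:Lu} gives
\[
 \mathcal Lh_j=\frac{\lambda_j\beta_{j-1}}{\beta_j}h_{j-1}-\lambda_jh_j.
\]
Finally, $\lambda_j\beta_{j-1}/\beta_j=(j-1)(1-j\theta)=\lambda_j-1$, which proves (a).
\end{proof}

\subsection{Exchanging vertices}

It remains to check the hypotheses of Theorem~\ref{thm:local} for the copies of $H$.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:hyper} and~\ref{thm:partite}]
Let $X=(\R^k)^r$, with the norm $\|(v_1,\dots,v_r)\|=\max_j\|v_j\|$, so that $d=rk$. Using the labellings from Lemma~\ref{lem:lift}, define $\hh(e)=(h_1(e),\dots,h_r(e))\in X$. By part (b) of that lemma,
\begin{equation}\label{eq:step}
 \|\hh(\tau e)-\hh(e)\|\leq2\cdot\one[\tau e\neq e].
\end{equation}
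Let $\Omega=\{\gamma H:\gamma\in\Gamma\}$, take the weighted transpositions in $T$ as the moves, and let $F(H')=\hh(H')$. Then
\begin{equation}\label{eq:D}
 D_\tau(H')=\sum_{e\in E(H')}\big(\hh(\tau e)-\hh(e)\big).
\end{equation}
Define $\Lambda\colon X\to X$ by $(\Lambda v)_j=\lambda_jv_j-(\lambda_j-1)v_{j-1}$, where $v_0=0$. We verify the four conditions with $K=8r\Delta$.

For~\ref{c:contract}, the $j$th component of $v-s\Lambda v$ is $(1-s\lambda_j)v_j+s(\lambda_j-1)v_{j-1}$. When $0<s\leq1/r$, the two coefficients are non-negative and sum to $1-s$, as needed. Condition~\ref{c:drift} follows from~\eqref{eq:D} by summing Lemma~\ref{lem:lift}(a) over the edges of $H'$.

For~\ref{c:small}, a transposition moves at most $2\Delta$ edges of $H'$, so $\|D_\tau(H')\|\leq4\Delta$ by~\eqref{eq:step}. The operator norm of $\Lambda$ is at most $2r-1$, and hence $\|D_\tau(H')\|+\|\Lambda D_\tau(H')\|\leq8r\Delta$.

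For~\ref{c:interact}, compare~\eqref{eq:D} for $H'$ and for $\sigma H'$, pairing each edge $e$ of $H'$ with $\sigma e$. The terms with $\sigma e=e$ cancel, so~\eqref{eq:step} gives
\begin{equation}\label{eq:a}
 a_{\sigma\tau}(H')\leq2\sum_{e\in E(H')}\one[\sigma e\neq e]\big(\one[\tau e\neq e]+\one[\tau\sigma e\neq\sigma e]\big).
\end{equation}
The transpositions that move a given $r$-set have total weight at most $r$. So for fixed $\sigma$ we have
\[
 \sum_\tau w_\tau a_{\sigma\tau}(H')\leq2\cdot2\Delta\cdot(r+r)=8r\Delta.
\]
Now fix $\tau$, exchanging the vertices $a$ and $b$. Consider the pairs $(e,\sigma)$ with $e\in E(H')$ and $\sigma e\neq e$, and give such a pair the weight $w_\sigma$. The pairs with $\tau e\neq e$ have total weight at most $2r\Delta$. A pair with $\tau\sigma e\neq\sigma e$ must have $a\in\sigma e$ or $b\in\sigma e$. There are two ways to have $a\in\sigma e$.
\begin{itemize}
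\item If $a\in e$, then $\sigma$ involves one of the other $r-1$ vertices of $e$. There are at most $\Delta$ choices of $e$, so these pairs have total weight at most $(r-1)\Delta$.
\item If $a\notin e$, then $\sigma$ exchanges $a$ with a vertex of $e$. Each transposition involving $a$ arises in this way for at most $\Delta$ edges $e$, so these pairs have total weight at most $\Delta$.
\end{itemize}
The same holds for $b$, so the pairs with $\tau\sigma e\neq\sigma e$ have total weight at most $2r\Delta$. By~\eqref{eq:a},
\[
 \sum_\sigma w_\sigma a_{\sigma\tau}(H')\leq2(2r\Delta+2r\Delta)=8r\Delta.
\]

Theorem~\ref{thm:local} now provides $H'\in\Omega$ with $\|F(H')\|\leq5\cdot8r\Delta\cdot rk=40r^2\Delta k$. The last component of $F(H')$ is $h(H')-\bar h(H')$. Since $\bar h$ is the average over orbits,
\[
 \bar h(H')=\bar h(H)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}h(\gamma H).
\]
This proves Theorem~\ref{thm:partite}. In the complete case there is only one orbit, so $\bar h(H')=\frac{e(H)}{e(G)}h(G)$. This proves Theorem~\ref{thm:hyper}, and taking $r=2$ gives Theorem~\ref{thm:main}.
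\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
Let $M=d_1+\dots+d_k$, and delete from $H$ all edges incident with $k$ vertices of largest degree. At most $M$ edges are deleted, and the remaining graph has maximum degree at most $d_k\leq M/k$. By Theorem~\ref{thm:main} it has an embedding with error at most $160M$. Restoring an edge whose image is $e$ changes the error vector by $h(e)-h(K_n)/\binom n2$, which has norm at most $2$. The resulting copy of $H$ has error at most $162M$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first show that the total error in our upper bounds has the right order, and then turn to the error in a single colour.

\subsection{The total error}

For Theorem~\ref{thm:lower}, we make most colour classes stars, and choose $H$ so that none of its degrees is close to the average degree.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
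Let $\delta=\min\{\Delta,\lfloor n/4\rfloor-1\}$. For $n\geq8$ we have $\lfloor n/4\rfloor-1\geq(n-1)/10$, so $\delta\geq\Delta/10$. Let $H$ consist of $\lfloor n/(4\delta+4)\rfloor\geq1$ disjoint copies of $K_{\delta+1}$ together with isolated vertices. The cliques cover between $n/8$ and $n/4$ vertices, so the average degree $\bar d$ of $H$ lies in $[\delta/8,\delta/4]$.

Let $m=\min\{k-1,\lfloor n/2\rfloor\}$, so that $m\geq\min\{k,n\}/3$. Identify $V(K_n)$ with $[n]$, and give the edge $ij$ the colour $\min\{i,j,m+1\}$. A colour $i\in[m]$ appears on $n-i$ edges, so its proportional share is
\[
 \bar d\cdot\frac{n-i}{n-1}\in\Big[\frac\delta{16},\frac\delta4\Big].
\]
Given a copy $H'$, let $I$ be the set of vertices in $[m]$ that are not isolated in $H'$. A colour in $[m]\setminus I$ does not appear in $H'$, and so contributes at least $\delta/16$ to $f_c(H')$. At least $\delta|I|/2$ edges of $H'$ meet $I$. The smaller endpoint of any such edge lies in $I$, and hence so does its colour. The colours in $I$ therefore contribute at least $\delta|I|/2-\delta|I|/4$ in total. It follows that $f_c(H')\geq\delta m/16\geq\Delta\min\{k,n\}/480$.
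\end{proof}

The linear dependence on $k$ is forced by integrality alone, whatever the shape of $H$. In particular, the next observation applies to perfect matchings and Hamilton cycles, and to hypergraphs.

\begin{proposition}\label{prop:integrality}
Let $H$ be a subgraph of a graph or hypergraph $G$ with $1\leq e(H)\leq e(G)/2$. There is a colouring $c\colon E(G)\to[k]$ such that every copy $H'$ of $H$ has $f_c(H')\geq\frac14\min\{k-1,2e(H)\}$.
\end{proposition}

\begin{proof}
Let $\rho=e(H)/e(G)$, $s=\lfloor1/(2\rho)\rfloor$ and $m=\min\{k-1,2e(H)\}$. Since $ms\leq e(G)$, we can give each colour in $[m]$ to exactly $s$ edges, and the colour $k$ to the rest. Each colour in $[m]$ has proportional share $s\rho\in[1/4,1/2]$, which is at distance at least $1/4$ from every integer.
\end{proof}

For vector labels, the full product $\Delta k$ is needed even for forests.

\begin{proposition}\label{prop:forest}
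Let $k\geq8$, $\Delta\geq1$ and $n\geq k(\Delta+1)$, and use the $\ell_1$ norm on $\R^k$. There are an $n$-vertex forest $H$ of maximum degree $\Delta$ and a labelling $h$ of $E(K_n)$ by unit vectors such that every copy $H'$ of $H$ has $f_h(H')\geq\Delta k/64$.
\end{proposition}

\begin{proof}
Let $H$ consist of $s=\lfloor k/8\rfloor$ disjoint stars $K_{1,\Delta}$ together with isolated vertices. Partition $V(K_n)$ into blocks $B_1,\dots,B_k$ of size at most $2n/k$. Label an edge with endpoints in $B_i$ and $B_j$, possibly with $i=j$, by the average of the $i$th and $j$th standard basis vectors. The $i$th coordinate of $h(H')$ is half the sum of the degrees in $H'$ of the vertices of $B_i$. Its representative value is $|B_i|s\Delta/n\leq\Delta/4$. At most $s$ blocks contain the centre of a star, and the corresponding coordinates of $h(H')$ sum to at least $s\Delta/2$. Hence $f_h(H')\geq s\Delta/4\geq\Delta k/64$.
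\end{proof}

\subsection{The error in a single colour}

In the proof of Theorem~\ref{thm:onecolour}, the graph $H$ is a clique on half of the vertices, so choosing a copy means choosing a vertex set $S$. We use two groups of colours that make incompatible demands. The first group forces $S$ to meet certain blocks much more evenly than a random set would. The second group detects the variance of these intersections, and forces it to be comparable to that of a random set.

\begin{proof}[Proof of Theorem~\ref{thm:onecolour}]
Let $m=q^5$, and let $H$ consist of $K_m$ and $m$ isolated vertices. Let $A$ be the set of polynomials of degree at most $4$ over $\F_q$, and let $P$ be a disjoint union of sets $P_x$ of size $q^4$, one for each $x\in\F_q$. Then $|A|=|P|=m$. Colour the complete graph on the disjoint union of $A$ and $P$ as follows.
\begin{itemize}
\item An edge $pp'$ inside $A$ receives the colour $|\{x\in\F_q:p(x)=p'(x)\}|\in\{0,1,2,3,4\}$.
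\item An edge between $p\in A$ and a vertex of $P_x$ receives the colour $(x,p(x))\in\F_q^2$.
\item All edges inside $P$ receive one further colour.
\end{itemize}
The proportional share of a colour is $\rho$ times the size of its class, where
\[
 \rho=\binom m2\Big/\binom{2m}2=\frac{m-1}{4m-2}\in[0.2499,\,0.25],
\]
since $m\geq5^5$. Let $\varepsilon=1/100$. Suppose for a contradiction that, in the clique on some $m$-set $S$, every colour is within $\varepsilon qm$ of its share. As $qm=m^{6/5}>\Delta^{6/5}$, ruling this out proves the theorem.

Let $a=|S\cap A|$. The colours $0,\dots,4$ appear $\binom a2$ times in total, so $\binom a2\geq\rho\binom m2-5\varepsilon qm$. Since $q/m\leq5^{-4}$, this gives $a^2\geq0.249m^2$, and hence
\begin{equation}\label{eq:asize}
 a\geq0.49m.
\end{equation}

For $x,y\in\F_q$, let $a_{xy}$ be the number of $p\in S\cap A$ with $p(x)=y$, and let $s_x=|S\cap P_x|$. The colour $(x,y)$ appears $q^8$ times in the host and $a_{xy}s_x$ times inside $S$. Thus
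\[
 |a_{xy}s_x-\rho q^8|\leq\varepsilon q^6.
\]
Summing over $y$ gives $as_x\geq\rho q^9-\varepsilon q^7\geq q^9/5$. As $a\leq q^5$, we have $s_x\geq q^4/5$. For fixed $x$, the $q$ numbers $a_{xy}$ therefore all lie within $5\varepsilon q^2$ of the common value $\rho q^8/s_x$. Their mean is $a/q$, and the mean minimises the sum of squared deviations. Hence
\begin{equation}\label{eq:variance}
 \sum_{x,y}\Big(a_{xy}-\frac aq\Big)^2\leq q^2\cdot25\varepsilon^2q^4=25\varepsilon^2qm.
\end{equation}

We now express the same sum in terms of the colours inside $A$. For $Y\subseteq A$, let $e_j(Y)$ be the number of edges of colour $j$ inside $Y$, and put
\[
 W(Y)=\sum_{j=0}^4(j-1)e_j(Y).
\]
Counting agreements between pairs of polynomials in two ways, we find that $\sum_jje_j(S\cap A)=\sum_{x,y}\binom{a_{xy}}2$. Since $\sum_ya_{xy}=a$ for each $x$, it follows that
\[
 2W(S\cap A)=\sum_{x,y}a_{xy}^2-qa-a(a-1)=\sum_{x,y}\Big(a_{xy}-\frac aq\Big)^2-(q-1)a.
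\]
The same identity holds with $A$ in place of $S\cap A$. In that case the sum of squares vanishes, so $2W(A)=-(q-1)m$. Using~\eqref{eq:asize}, \eqref{eq:variance} and $q-1\geq0.8q$, we obtain
\[
 2\big(\rho W(A)-W(S\cap A)\big)\geq(0.49-0.25)(q-1)m-25\varepsilon^2qm>0.18qm.
\]
However, $|e_j(S\cap A)-\rho e_j(A)|\leq\varepsilon qm$ for each $j$, and $\sum_{j=0}^4|j-1|=7$. The left-hand side is therefore at most $14\varepsilon qm=0.14qm$, a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} is optimal for the $\ell_1$ norm, but particular norms may allow more. The colouring in Theorem~\ref{thm:onecolour} has $k=q^2+6$ colours and forces an error of $\Omega(\Delta\sqrt k)$ in one of them. So a bound of $O(\Delta k^{1/p})$ in the $\ell_p$ norm, which holds for $p=1$, fails for every $p>2$. We have not been able to decide the case $p=2$. By John's theorem, a positive answer would imply Theorem~\ref{thm:main} up to the value of the constant.

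\begin{problem}
For the Euclidean norm, can the bound in Theorem~\ref{thm:main} be improved to $O(\Delta\sqrt k)$?
\end{problem}

We also do not know whether the exponent $6/5$ in Theorem~\ref{thm:onecolour} can be increased.

For hypergraphs, the bound in Theorem~\ref{thm:hyper} contains two factors of $r$. One comes from the interactions between moves, and the other from the auxiliary labellings. None of our constructions requires either of them.

\begin{problem}
Does Theorem~\ref{thm:hyper} hold with an error of $O(\Delta k)$, where the implied constant is independent of $r$?
\end{problem}

Finally, the colourings in Section~\ref{sec:lower} are not balanced, and balanced colourings may behave better. Hogan, Scott and Tsarev~\cite[Conjecture 6.1]{HST} conjectured that every balanced $k$-colouring of $K_{kt,kt}$ has a perfect matching with error $O(\sqrt k)$. Our results give only $O(k)$ here. Proposition~\ref{prop:integrality} shows that any further improvement must use the assumption of balance, which plays no part in our argument.

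\end{document}
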